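\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Revival, Pseudo-Revival and Loss of Vortex Cores after an Interaction Quench:\\ Exact Many-Body Results for a Bose Gas in a Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of interaction quenches in a rotating Bose gas confined to a disk show revival of one vortex, pseudo-revival of a few, and no revival of many. We derive three such regimes from the $N$-body Schr\"odinger equation with Gaussian interactions, for initial condensates with small vortex cores and for arbitrary post-quench coupling. First, a central vortex refocuses at every multiple of $T=8ma^2/\pi\hbar$, where $a$ is the disk radius. For every $N$ it returns as an explicit mixture of cores of odd charge, in which the original core has weight $1-O(1/N)$. Second, at large $N$ a central cluster of vortices refocuses at the same times, transformed by an explicit unitary operator that in general is not a rotation. Third, cores at a finite distance from the axis do not revive at any fixed time, for any $N$. We also prove the revival of a central vortex of any charge for zero-range mean-field interactions, uniformly in the pre-quench coupling, when the final coupling is small.
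\end{abstract}

\maketitle

\section{Introduction}

A rotating superfluid carries its circulation in quantized vortices~\cite{Donnelly}. Atomic condensates allow these defects to be created and imaged individually~\cite{Madison,Fetter}, and box traps provide a nearly uniform background for them~\cite{Navon}. A sudden reduction of the interaction removes the balance that fixes the size of a vortex core. The core is radiated as matter waves, which the wall sends back. Whether these waves reassemble is a sensitive test of coherence in an interacting gas.

Machado \emph{et al.}~\cite{Machado} studied this protocol numerically for $N=100$ bosons in a disk, using four orbitals and four initial configurations. They reported complete revival for one vortex, pseudo-revival for two or three, and irregular motion without revival for eight. Later simulations treated multiply charged vortices in Mexican-hat~\cite{Molignini} and quartic~\cite{Machado2} traps. To our knowledge, neither a revival time nor a criterion separating these regimes has been derived for the interacting gas.

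The closest analytical results concern a single wave function. Robinett and Heppelmann~\cite{Robinett} found that a free wave packet of zero angular momentum in a disk revives almost exactly at $T=8ma^2/\pi\hbar$, and that revivals deteriorate as the angular momentum grows. Anantharaman, L\'eautaud and Maci\`a~\cite{ALM} showed that high-frequency limits of one-particle solutions in the disk obey an angular Schr\"odinger equation, with the potential averaged over periodic orbits in the spirit of Weinstein~\cite{Weinstein}. For the cubic Schr\"odinger equation, the solution equals the free one up to a phase and a smoother remainder on the circle~\cite{ET} and for zonal states on spheres~\cite{EHM}.

Vortices in a gas raise two further difficulties. Each atom becomes entangled with the others and can exchange energy with them resonantly. In addition, the healing layer at the wall radiates much more strongly than the core. The $n$th radial mode receives an amplitude of order $n^{-1}$ from the wall and only $n^{-3/2}$ from the core, so a leading-order high-frequency theory cannot resolve the vortex.

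In this work, we control the many-body amplitudes with error $n^{-2+\eps}$, uniformly in $N$ and in the core size. At this accuracy an atom behaves as a rotor with negative moment of inertia, coupled to the rest of the gas. This gives the revival of a single vortex and the pseudo-revival of a central cluster. A separate dispersion estimate excludes the revival of off-axis cores. For small cores, the three regimes are thus distinguished by the distance of the vortices from the axis.

Section~\ref{sec:model} defines the model, Sec.~\ref{sec:method} derives the rotor, and Sec.~\ref{sec:setup} specifies the initial states. The three regimes are established in Sec.~\ref{sec:dyn}, and Sec.~\ref{sec:concl} discusses their scope. The Appendix treats zero-range interactions.

\section{Model Hamiltonian}\label{sec:model}

We use the model of Ref.~\cite{Machado} with an impenetrable wall, in units $\hbar=m=a=1$, so that $T=8/\pi$. After the quench,
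\begin{equation}
H=\sum_{i=1}^N h_i+\frac{\lambda}{N-1}\sum_{i<j}w(\br_i-\br_j),\qquad
w(\br)=\frac{\Lambda^2}{2\pi}e^{-\Lambda^2r^2/2}.
\end{equation}
Here $h=-\nabla^2/2$ with Dirichlet conditions on the unit disk, $N\ge2$, and the coupling $\lambda=g_f(N-1)$ is any real number. We work in the laboratory frame, since the rotating-frame term commutes with $H$ and only turns the state by the angle $-\Omega t$.

We single out atom 1 and write
\begin{equation}
H=h_1+V(\br_1)+H',\qquad V(\br)=\frac{\lambda}{N-1}\sum_{j\ge2}w(\br-\br_j),
\end{equation}
where $H'$ acts on the $L^2$ space $\mathcal K$ of atoms $2,\dots,N$. The state is a $\mathcal K$-valued function $\Psi(\br,t)$, and the normalized one-body density is $\rho(\br,t)=\|\Psi(\br,t)\|_{\mathcal K}^2$. Every derivative of $V(\br)$ is bounded on $\mathcal K$ uniformly in $N$. The angular momentum of atom 1 is $L=-i\partial_\theta$.

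We set $\jb x=1+|x|$ and consider times in an arbitrary fixed interval $[0,t_1]$. Estimates containing $\eps$ or $\kappa$ hold for every small $\eps>0$ and every $\kappa\ge0$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\eps$, $\kappa$, $\lambda$, $\Lambda$, $t_1$ and the constants assumed for the initial state. They never depend on $N$ or on the core size $\xi$.

\section{Method}\label{sec:method}

\subsection{Shells of the disk spectrum}

Let $j$ be the $n$th positive zero of $J_{|\ell|}$. We group the modes into shells $p=2n+|\ell|$. The normalized eigenfunctions of $h$, with energy $j^2/2$, are
\begin{equation}
e_{p\ell}=u_{p\ell}(r)e^{i\ell\theta},\qquad u_{p\ell}(r)=\frac{J_{|\ell|}(jr)}{\sqrt\pi\,J_{|\ell|+1}(j)} .
\end{equation}
Put $\beta_p=\pi(2p-1)/4$ and $\omega_p=\beta_p^2/2$. Since an odd square equals $1$ modulo $8$,
\begin{equation}\label{phase}
e^{-i\omega_pT}=e^{-i\pi/4}\quad\text{for every }p .
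\end{equation}

We need some standard facts about Bessel functions~\cite{Watson,DLMF}. Consecutive zeros are more than $3$ apart, $j>|\ell|$, and the derivative of a zero with respect to the order lies in $(0,\pi/2]$. Hence $j\asymp p$ and $|p-p'|\lesssim|j-j'|+|\ell-\ell'|$. Moreover, for an absolute constant $C$,
\begin{align}
j^2/2&=\omega_p-\tfrac12(\ell^2-\tfrac14)+O(\jb\ell^C/p),\label{B1}\\
\sqrt{\pi r}\,u_{p\ell}(r)&=\sin[\beta_p(1-r)]+O\big(\jb\ell^C/(1+pr)\big),\label{B2}\\
u_{p\ell}(r)&=(-1)^{n-1}\sqrt{\beta_p/2}\,\Big[J_{|\ell|}(\beta_pr)+O\big(\jb\ell^C\min(r,1/p)\big)\Big]\quad(\ell\neq0),\label{B3}\\
|u_{p\ell}(r)-u_{p\ell}(0)|&\lesssim\jb\ell^C\sqrt p\,\min(1,pr),\qquad |u_{p\ell}(0)|\lesssim\delta_{\ell0}\sqrt p .\label{B4}
\end{align}
For $p\gg\jb\ell^2$ these follow from Hankel's expansion with its error bound (Ref.~\cite{DLMF}, Sec.~10.17) and from $|J_{|\ell|}|,|J_{|\ell|}'|\le1$. For smaller $p$ they follow from the crude bound $|J_{|\ell|+1}(j)|\gtrsim1/j$, a consequence of the Wronskian and Ref.~\cite{Watson}, Sec.~13.74.

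\begin{lemma}\label{lem:kernel}
For $v$ smooth on the closed disk,
\begin{equation}
|\jb{e_{p\ell},v\,e_{p'\ell'}}|\lesssim\jb{\ell-\ell'}^{-\kappa}\,\Gamma_{pp'},\qquad
\Gamma_{pp'}=\frac{pp'}{(p+p')^2\jb{p-p'}^2},
\end{equation}
with a constant controlled by finitely many derivatives of $v$.
\end{lemma}

\begin{proof}
Two applications of Green's formula give
\[
(j^2-j'^2)^2\jb{e,ve'}=\jb{e,[\nabla^2,[\nabla^2,v]]e'}+2\oint\partial_rv\,\partial_r\bar e\,\partial_re'\,d\theta .
\]
The double commutator has order two, so one integration by parts shows that the first term is $O(jj')$. So is the second, because $|\partial_re|=j/\sqrt\pi$ on the wall. Using the trivial bound when $|j-j'|<1$, we get $|\jb{e,ve'}|\lesssim jj'(j+j')^{-2}\jb{j-j'}^{-2}$. Replacing $v$ by $\partial_\theta v$ multiplies the matrix element by $i(\ell-\ell')$. This gives the angular decay and lets us pass from $j$ to $p$.
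\end{proof}

The lemma applies in operator norm to $V$, and in each variable to $w(\br_1-\br_2)$.

\subsection{Reduction to a rotor}

Let $\Psi_{p\ell}=\langle e_{p\ell}|\Psi\rangle\in\mathcal K$. We collect a shell into the vector $\Psi_p=\sum_\ell e^{i\ell\theta}\Psi_{p\ell}$ of $L^2(d\theta/2\pi)\otimes\mathcal K$. On this space we define
\begin{equation}\label{rotor}
H_{\rm rot}=-\tfrac12\big(L^2-\tfrac14\big)+\bar V(\theta)+H',\qquad
\bar V(\theta)=\frac12\int_{-1}^1V(s\cos\theta,s\sin\theta)\,ds .
\end{equation}
It describes the orientation of the diameter along which a fast atom bounces. It conserves the parity of $\ell$ and the total angular momentum.

Let $\Psi_{p\ell,q\mu}=\langle e_{p\ell}\otimes e_{q\mu}|\Psi\rangle$, a vector in the space of atoms $3,\dots,N$. We call $\Psi$ \emph{admissible} if
\begin{equation}\label{adm}
\|\Psi_{p\ell,q\mu}\|\lesssim\jb\ell^{-\kappa}\jb\mu^{-\kappa}/(pq)\quad\text{for every }\kappa .
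\end{equation}
Such a state may be correlated.

\begin{proposition}\label{prop}
For an admissible bosonic initial state,
\begin{equation}\label{reduction}
\Psi_p(t)=e^{-i(\omega_p+H_{\rm rot})t}\,\Psi_p(0)+\mathcal R_p(t),\qquad
\|\mathcal R_{p\ell}(t)\|\lesssim\jb\ell^{-\kappa}p^{-2+\eps}.
\end{equation}
The function $\mathcal R(\br)=\sum e_{p\ell}(\br)\mathcal R_{p\ell}$ satisfies $\|\mathcal R(\br)-\mathcal R(0)\|\lesssim r^{1/2-\eps}$.
\end{proposition}

\begin{proof}
\emph{Admissibility persists.} Let $H''$ be the Hamiltonian of atoms $3,\dots,N$. The flow of $h_1+h_2+H''$ preserves the left side of Eq.~\eqref{adm}. The remaining terms of $H$ are the interactions that involve atom 1 or atom 2. By Lemma~\ref{lem:kernel} and $\Gamma_{pp'}p/p'\le\jb{p-p'}^{-2}$, they are bounded, uniformly in $N$, in the weighted supremum norm defined by Eq.~\eqref{adm}. The Dyson series then gives Eq.~\eqref{adm} on $[0,t_1]$. Summing squares over $(q,\mu)$ yields $\|\Psi_{p\ell}(t)\|\lesssim\jb\ell^{-\kappa}/p$.

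\emph{Terms within a shell.} By Eq.~\eqref{B2}, $\jb{e_{p\ell},Ve_{p\ell'}}$ differs from the Fourier coefficient $\bar V_{\ell-\ell'}$ by
\[
O\big(\jb\ell^C\jb{\ell'}^C\jb{\ell-\ell'}^{-\kappa}p^{-1}\ln p\big).
\]
For $|\ell|\ge p$, which lies outside the shell, $\bar V_{\ell-\ell'}$ itself obeys this bound. Together with Eq.~\eqref{B1}, this gives
\begin{equation}\label{shelleq}
i\partial_t\Psi_p=(\omega_p+H_{\rm rot})\Psi_p+\frac\lambda{N-1}\sum_{j\ge2}(w^{\rm off}_{1j}\Psi)_p+O(p^{-2}\ln p),
\end{equation}
where $w^{\rm off}_{1j}$ is the part of the pair potential that changes the shell of atom 1. By symmetry it suffices to estimate the Duhamel integral of the term $j=2$.

\emph{Terms that change the shell.} Let $H_0$ multiply the amplitude in shells $(p,q)$ by $\omega_p+\omega_q$. A transition $(p',q')\to(p,q)$ has the energy mismatch
\[
\Delta=\frac{\pi^2}8\big[(p-p')(p+p'-1)+d\,(q+q'-1)\big],\qquad d=q-q'.
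\]
Let $Y$ have the matrix elements of $w_{12}^{\rm off}$ divided by $\Delta+i$, so that $w^{\rm off}_{12}=[H_0,Y]+iY$. We claim that for admissible $\Phi$,
\begin{equation}\label{Ybound}
\|\jb\ell^\kappa\jb\mu^\kappa(Y\Phi)_p\|\lesssim p^{-2+\eps}.
\end{equation}
By Lemma~\ref{lem:kernel} and Minkowski's inequality, the left side is at most a constant times
\[
\frac1p\sum_{p'\ne p}\frac1{\jb{p-p'}^2}\sum_d\frac1{\jb d^2}\Big[\sum_q\frac1{(q+q')^2\jb\Delta^2}\Big]^{1/2}.
\]
Terms with $|d|(q+q')\le p/2$ have $|\Delta|\gtrsim p$ and contribute $O(1/p)$ to the square root. In the other terms $d\neq0$ and $1/(q+q')\lesssim(|d|/p)^{1-\eps}$. There $\Delta$ changes by at least $\pi^2/4$ with each step in $q$, so $\sum_q\jb\Delta^{-2}\lesssim1$. The sums over $d$ and $p'$ converge, which proves Eq.~\eqref{Ybound}.

Now write $H=H_0+H''+B$ and $\omega_p+H_{\rm rot}=H_0+H''+B_{\rm rot}$. The operator $B$ preserves admissibility, $B_{\rm rot}$ is bounded up to powers of $\jb\ell$ and $\jb\mu$, and $H''$ commutes with $Y$. With $U_p(t)=e^{i(\omega_p+H_{\rm rot})t}$,
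\[
U_p\,(w_{12}^{\rm off}\Psi)_p=-i\frac d{dt}\big[U_p\,(Y\Psi)_p\big]+U_p\big[(i-B_{\rm rot})(Y\Psi)_p+(YB\Psi)_p\big].
\]
By Eq.~\eqref{Ybound}, the time integral of each term is $O(p^{-2+\eps})$. Hence $\|\mathcal R_p\|\lesssim p^{-2+\eps}$.

Since $\bar V$ is smooth, the rotor flow is bounded in each norm $\|\jb L^\kappa\cdot\|$, so $\|\jb L^\kappa\mathcal R_p\|\lesssim1/p$. Interpolating the two bounds gives Eq.~\eqref{reduction}. The last assertion follows from Eq.~\eqref{B4} and $\sum_pp^{-3/2+\eps}\min(1,pr)\lesssim r^{1/2-\eps}$.
\end{proof}

\subsection{The rotor at large particle number}

For a bounded pair potential with mean-field scaling, Knowles and Pickl (Ref.~\cite{KP}, Theorem 3.1) proved that the fraction $\alpha(t)$ of atoms outside a Hartree solution $\varphi(t)$ satisfies $\alpha(t)\le[\alpha(0)+1/N]e^{Ct}$, with $C\lesssim|\lambda|\,\|w\|_\infty$. The one-body Hamiltonian cancels in their proof, so the bound holds in the disk.

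\begin{lemma}\label{lem:mf}
Let $\Psi(0)=\psi_0^{\otimes N}$, where $\psi_0$ is within $\eta$ in $L^2$ of a normalized orbital $\varphi_0$ of angular momentum $Q$. Put $\delta=N^{-1/2}+\eta$. Then $\sum_p\sum_{\ell\ne Q}\|\Psi_{p\ell}(t)\|^2\lesssim\delta^2$. Moreover, there is a unit vector $\Theta(t)\in\mathcal K$ such that, for every $c(\theta)$,
\begin{equation}
\big\|e^{-iH_{\rm rot}t}\big(c\otimes\psi_0^{\otimes(N-1)}\big)-\big(e^{iL^2t/2}c\big)\otimes\Theta(t)\big\|\lesssim\delta\,\|c\| .
\end{equation}
\end{lemma}

\begin{proof}
The Hartree solution starting at $\varphi_0$ keeps angular momentum $Q$, and $\alpha(t)\lesssim\delta^2$. This is the first claim.

The same bound on $\alpha$ holds for $\Psi'=e^{-iH't}\psi_0^{\otimes(N-1)}$. Let $\Pi$ project on the corresponding Hartree solution $\varphi$. For a bounded one-body operator $A$ with mean $A_0=\jb{\varphi,A\varphi}$, write $A-A_0=(A-A_0)\Pi^\perp+\Pi^\perp A\Pi$. Average this over the atoms and apply it to $\Psi'$. The first term has norm at most $2\|A\|\sqrt\alpha$. In the squared norm of the second, the diagonal terms give at most $\|A\|^2/(N-1)$. The off-diagonal terms give at most $\|A\|^2\alpha$, because one factor $\Pi^\perp$ acts on each copy of $\Psi'$.

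Thus $\|(\bar V(\theta)-\bar v)\Psi'\|\lesssim\delta$, where $\bar v(t)$ is the Hartree mean of $\bar V(\theta)$. This mean does not depend on $\theta$, since $|\varphi|^2$ is radial. Duhamel's formula proves the second claim, with $\Theta$ equal to $\Psi'$ up to a phase.
\end{proof}

\section{Initial setup: Vortex configurations}\label{sec:setup}

We start from condensates $\Psi(0)=\psi_0^{\otimes N}$ with normalized $\psi_0\in H_0^1$. An example is the usual ansatz for $Q$ vortices of size $\xi$ at the points $z_i$,
\begin{equation}\label{ansatz}
\psi_0\propto\tanh\Big(\frac{1-r}\xi\Big)\prod_{i=1}^Q\frac{z-z_i}{\sqrt{|z-z_i|^2+\xi^2}},\qquad z=re^{i\theta}.
\end{equation}
The results do not depend on this profile. They use only the following properties.

\emph{Central vortex.} Here $\psi_0=f(r)e^{iQ\theta}$ with $Q\ge1$, and the supremum and total variation of $f$ are $O(1)$.

The exact Gross-Pitaevskii (GP) vortex, that is, the positive energy minimizer of this form, has this property uniformly in the pre-quench coupling $\lambda_i\ge1$. Its core size is $\xi\sim\lambda_i^{-1/2}$. To check the property, use
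\[
f''+f'/r=\big(Q^2/r^2+2\lambda_if^2-2\mu_i\big)f .
\]
The bracket is nonpositive at a local maximum and nonnegative at a local minimum. It would be strictly smaller at a minimum that follows a maximum, so $f$ rises once and falls once. At the maximum, $\lambda_if^2\le\mu_i$. The chemical potential $\mu_i$ is at most twice the energy, which is $O(\lambda_i)$ by a fixed trial function.

\emph{Central cluster.} Here $\psi_0=\sum_\ell\phi_\ell(r)e^{i\ell\theta}$, where the supremum and total variation of $\phi_\ell$ are $O(\jb\ell^{-\kappa})$, and $\psi_0$ is within $\eta$ of a normalized orbital of angular momentum $Q\ne0$. Equation~\eqref{ansatz} with fixed ratios $z_i/\xi$ is of this type, with $\eta\lesssim\xi^{1-\eps}$. Indeed, outside the cluster its product is a smooth function of $(\xi/r,\theta)$ that equals $e^{iQ\theta}$ at $\xi/r=0$.

By Eq.~\eqref{B2}, $\int_0^ru_{p\ell}(s)\,s\,ds=O(\jb\ell^C/p)$ uniformly in $r$. Integration by parts therefore gives, for both classes,
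\begin{equation}\label{coef}
|\jb{e_{p\ell},\psi_0}|\lesssim\jb\ell^{-\kappa}/p ,
\end{equation}
so $\Psi(0)$ is admissible.

\emph{Extended array.} Here $L\psi_0=v_0+\sum_iv_i$, with finitely many terms. As $\xi$ varies, $\psi_0$ and $v_0$ stay in a compact subset of $L^2$. Each $v_i$ is supported in a fixed interior neighborhood of a fixed point $\bx_i$ with $0<|\bx_i|<1$, and
\[
|v_i|\lesssim(\xi+|\br-\bx_i|)^{-1},\qquad|\nabla v_i|\lesssim(\xi+|\br-\bx_i|)^{-2}.
\]
Equation~\eqref{ansatz} with fixed distinct $z_i$ is of this type, also after multiplication by a smooth phase such as that of the image vortices. One takes for $v_i$ the term in which $L$ acts on the $i$th off-axis factor, cut off near $z_i$. The rest is bounded and converges almost everywhere as $\xi\to0$.

\section{Dynamics following an interaction quench}\label{sec:dyn}

\subsection{Single vortex}

Let $\psi_0=f(r)e^{i\theta}$ be a central vortex. We define probabilities $P_\ell(t)=\|\Xi_\ell(t)\|^2$ through the rotor evolution
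\begin{equation}
e^{-iH_{\rm rot}t}\big(e^{i\theta}\otimes\psi_0^{\otimes(N-1)}\big)=\sum_{\ell\ \rm odd}e^{i\ell\theta}\,\Xi_\ell(t),
\end{equation}
and core profiles through
\begin{equation}\label{ladder}
f_1=f,\qquad f_{\nu+2}(r)=f_\nu(r)-\frac{2(\nu+1)}{r^{\nu+2}}\int_0^rf_\nu(s)\,s^{\nu+1}ds .
\end{equation}

\begin{theorem}[Revival]\label{th1}
For every $N\ge2$, every $\lambda$ and every fixed integer $k\ge1$,
\begin{equation}\label{mix}
\rho(\br,kT)=\sum_{\ell\ \rm odd}P_\ell(kT)\,|f_{|\ell|}(r)|^2+\rho_0+O(r^{1/2-\eps}),
\end{equation}
where $1-P_1\lesssim1/N$ and the constant background obeys $0\le\rho_0\lesssim N^{-1/3+\eps}$. In particular, uniformly in the core size,
\begin{equation}\label{complete}
|\rho(\br,kT)-\rho(\br,0)|\lesssim r^{1/2-\eps}+N^{-1/3+\eps}.
\end{equation}
\end{theorem}

\begin{proof}
We first bound the profiles. With $G=r^{-\nu-2}\int_0^rf_\nu s^{\nu+1}ds$ we have $f_\nu=rG'+(\nu+2)G$ and $f_{\nu+2}=rG'-\nu G$. Hence
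\[
\int_0^r\big(|f_\nu|^2-|f_{\nu+2}|^2\big)s\,ds=2(\nu+1)r^2|G(r)|^2\ge0 .
\]
Each step of Eq.~\eqref{ladder} is thus an $L^2$ contraction on every centered disk. The Cauchy-Schwarz inequality then gives $|f_{\nu+2}(r)-f_\nu(r)|\le\sqrt{\nu+1}\,\sup_{s\le r}|f(s)|$. For any bounded starting function,
\begin{equation}\label{fbound}
|f_\nu(r)|\lesssim\nu^{3/2}\sup_{s\le r}|f(s)| .
\end{equation}

For odd $p$ and $\nu$, put $g_{p\nu}=(-1)^{(p-\nu)/2-1}\sqrt{\beta_p/2}\,J_\nu(\beta_pr)$. The identities $(x^{\nu+1}J_{\nu+1})'=x^{\nu+1}J_\nu$ and $J_\nu+J_{\nu+2}=2(\nu+1)J_{\nu+1}/x$ show that the step in Eq.~\eqref{ladder} sends $g_{p\nu}$ to $g_{p,\nu+2}$, for every $p$. Let $c_p=\jb{e_{p1},\psi_0}=O(1/p)$. Equation~\eqref{B3} gives $f=\sum_pc_pg_{p1}+O(r^{1/2})$. We apply the steps term by term, use Eq.~\eqref{fbound} on the error, and use Eq.~\eqref{B3} again. The shells $p\le|\ell|$ contribute only $O(\jb\ell^Cr)$, so after enlarging $C$,
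\[
f_{|\ell|}(r)=\sum_{p>|\ell|}c_pu_{p\ell}(r)+O(\jb\ell^Cr^{1/2}).
\]

Since $\|\Xi_\ell\|\lesssim\jb\ell^{-\kappa}$, Proposition~\ref{prop} and Eq.~\eqref{phase} now give
\begin{equation}\label{wave}
\Psi(\br,kT)=e^{-ik\pi/4}\sum_{\ell\ \rm odd}f_{|\ell|}(r)e^{i\ell\theta}\,\Xi_\ell+\mathcal R(0)+O(r^{1/2-\eps}).
\end{equation}
The total angular momentum is $N$. Therefore $\Xi_\ell$ has angular momentum $N-\ell$ and $\mathcal R(0)$ has angular momentum $N$, so these vectors are mutually orthogonal. This proves Eq.~\eqref{mix} with $\rho_0=\|\mathcal R(0)\|^2$.

Lemma~\ref{lem:mf}, with $\delta=N^{-1/2}$, gives $1-P_1\lesssim1/N$ and $\sum_p\|\mathcal R_{p0}\|^2\lesssim\delta^2$. We split the series for $\mathcal R(0)$ at $p_*=\delta^{-2/3}$ and use the Cauchy-Schwarz inequality below $p_*$:
\begin{equation}\label{R0}
\|\mathcal R(0)\|\lesssim\sum_p\sqrt p\,\|\mathcal R_{p0}\|\lesssim\delta p_*+p_*^{-1/2+\eps}\lesssim\delta^{1/3-\eps}.
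\end{equation}
Finally, $\sum_{\ell\ne1}P_\ell|\ell|^3\lesssim(1-P_1)^{1/2}$, and Eq.~\eqref{fbound} yields Eq.~\eqref{complete}.
\end{proof}

For large $N$, the whole region $r\ll1$ is restored. This includes a core of any size $\xi\ll1$ and, by Eq.~\eqref{wave}, its phase winding. At finite $N$, the core is entangled with the gas and is locally fragmented among odd charges.

The density hole survives even for a few atoms. Suppose that $f(\xi y)$ tends to a limiting profile as $\xi\to0$, with a bulk value at large $y$. A step of Eq.~\eqref{ladder} multiplies the bulk value by $-\nu/(\nu+2)$. The depth of the revived hole, relative to the initial one, is therefore
\begin{equation}
\sum_\ell\frac{P_\ell}{\ell^2}\ \ge\ \Big(\sum_\ell\ell^2P_\ell\Big)^{-1}\ \ge\ \Big(1+\frac{k|\lambda|\Lambda^2}\pi\Big)^{-2}
\end{equation}
for every $N$. The last step holds because the root-mean-square value of $L$ grows at a rate of at most $\|\partial_\theta\bar V\|\le|\lambda|\Lambda^2/(2\sqrt{2\pi e})\le|\lambda|\Lambda^2/8$.

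\subsection{Two, three or more vortices near the axis}

\begin{theorem}[Pseudo-revival]\label{th2}
Let $\psi_0$ be a central cluster and $\delta=N^{-1/2}+\eta$. For every $\lambda$ and fixed $k\ge1$ there is a unit vector $\Theta\in\mathcal K$ such that, for all $0<r_0\le1$,
\begin{equation}\label{cluster}
\Big[\frac1{\pi r_0^2}\int_{r<r_0}\big\|\Psi(\br,kT)-\big(e^{4ikL^2/\pi}\psi_0\big)(\br)\,\Theta\big\|^2d^2r\Big]^{1/2}
\lesssim r_0^{1/2-\eps}+\delta^{1/3-\eps}+\frac{\delta^{1-\eps}}{\sqrt{r_0}} .
\end{equation}
\end{theorem}

\begin{proof}
We combine Proposition~\ref{prop}, Eq.~\eqref{phase} and Lemma~\ref{lem:mf}, and note that $T/2=4/\pi$. The difference in Eq.~\eqref{cluster} equals $\mathcal R+\mathcal D$, where $\mathcal D$ is the error of Lemma~\ref{lem:mf}. It satisfies $\|\mathcal D_p\|\lesssim\delta/p$ and $\|\jb L^\kappa\mathcal D_p\|\lesssim1/p$, and hence $\|\mathcal D_{p\ell}\|\lesssim\delta^{1-\eps}\jb\ell^{-\kappa}/p$.

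By Eq.~\eqref{B4}, the shells $p\le1/r_0$ of $\mathcal D$ are pointwise $O(\delta^{1-\eps}r_0^{-1/2})$. The other shells have total $L^2$ norm $O(\delta^{1-\eps}r_0^{1/2})$. Both contribute the last term of Eq.~\eqref{cluster}. The first term bounds $\mathcal R(\br)-\mathcal R(0)$. Since $Q\ne0$, the $\ell=0$ parts of $\Psi$, $\psi_0$ and $\mathcal D$ all have norm $O(\delta)$. The same is then true of $\mathcal R$, so Eq.~\eqref{R0} applies and gives the middle term.
\end{proof}

For the cluster~\eqref{ansatz}, take $r_0$ to be any fixed multiple of $\xi$, and $N\ge\xi^{-\gamma}$ with any $\gamma>1$. The error then vanishes as $\xi\to0$. The cluster refocuses with each harmonic $\phi_\ell$ multiplied by $e^{4ik\ell^2/\pi}$, whatever the coupling. In this limit:
\begin{enumerate}
\item The azimuthally averaged density is restored at every $kT$.
\item If only two harmonics $\ell,\ell'$ are present, the pattern is restored up to a rotation by $-4k(\ell+\ell')/\pi$.
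\item If three or more are present, the refocused orbital is never a rotated copy of the initial one, even up to a phase. It does come arbitrarily close to the initial one for suitable $k$.
\end{enumerate}
To prove the third statement, suppose that $4k\ell^2/\pi\equiv\alpha+\ell\chi\pmod{2\pi}$ for distinct $\ell_1,\ell_2,\ell_3$. Add these congruences with the integer weights $\ell_2-\ell_3$, $\ell_3-\ell_1$ and $\ell_1-\ell_2$. This eliminates $\alpha$ and $\chi$ and puts a nonzero integer multiple of $4/\pi$ in $2\pi\mathbb Z$, which is impossible because $\pi^2$ is irrational. On the other hand, Dirichlet's approximation theorem gives values of $k$ for which $4k/\pi$ is arbitrarily close to $2\pi\mathbb Z$.

\subsection{Multiple vortices away from the axis}

An off-axis core of size $\xi$ at $\bx$ is detected by the scale-invariant quantity
\begin{equation}
\mathcal C(\bx,t)=\int_{|\br-\bx|<R\xi}\big|\partial_\theta\sqrt{\rho(\br,t)}\big|^2\,d^2r ,
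\end{equation}
with $R>0$ fixed. For the state~\eqref{ansatz}, $\mathcal C(\bx_i,0)$ has a positive limit as $\xi\to0$ at each off-axis vortex.

\begin{theorem}[No revival]\label{th3}
Let $\psi_0$ be an extended array. For every $\lambda$, $R>0$, $0<t_0<t_1$ and $0<r_0<r_1<1$,
\begin{equation}
\lim_{\xi\to0}\ \sup_{N\ge2}\ \sup_{t_0\le t\le t_1}\ \sup_{r_0\le|\bx|\le r_1}\mathcal C(\bx,t)=0 .
\end{equation}
\end{theorem}

The cores thus reappear neither at their original positions nor at other off-axis points of the bulk.

\begin{proof}
\emph{Reduction to a transition amplitude.} Let $D$ be the small disk in the definition of $\mathcal C$, and $U(t)=e^{-iHt}$. Since $|\partial_\theta\sqrt\rho|\le\|L\Psi\|_{\mathcal K}$, we must bound on $D$ the norm of
\begin{equation}\label{LPsi}
L\Psi(t)=U(t)L\Psi(0)-\int_0^tU(t-s)(\partial_\theta V)U(s)\Psi(0)\,ds .
\end{equation}
Both $U(t)$ and $\partial_\theta V$ are bounded on $\mathcal K$-valued $H^1_0$, uniformly in $N$. The H\"older and Ladyzhenskaya inequalities give
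\begin{equation}\label{spot}
\|\Phi\|_{L^2(D)}^2\lesssim R\xi\,\|\Phi\|\,\|\nabla\Phi\| .
\end{equation}
A compact subset of $L^2$ is approximated uniformly by bounded subsets of $H_0^1$. Hence the integral in Eq.~\eqref{LPsi} and the contribution of $v_0$ tend to zero on $D$.

Split $v_i$ with a smooth dyadic partition of unity around $\bx_i$. The piece at distance $d$ has norm $O(1)$ and gradient of norm $O(1/d)$. By Eq.~\eqref{spot}, all pieces with $d\ge M\xi$ together contribute $O(\sqrt{R/M})$, which is small for large $M$. Write $G_{\bx}(\br)=\xi^{-1}G((\br-\bx)/\xi)$. The remaining piece is $G_{\bx_i}$ with $G$ in a compact subset of $L^2(\mathbb R^2)$, so we may assume that $G\in C_c^\infty$ is fixed.

The evolution of this piece has gradient of norm $O(1/\xi)$. Its norm on $D$ is therefore captured, to any given accuracy, by a fixed number of Neumann eigenfunctions of $D$. These can in turn be approximated in $L^2$ by smooth functions. It thus suffices to prove, for fixed $G,G'\in C_c^\infty$, that the operator $\langle G'_{\bx}|U(t)|G_{\bx_i}\rangle$ on $\mathcal K$ tends to zero in norm, uniformly.

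\emph{Removal of the other atoms.} We have $V(\br)=\int e^{i\bk\cdot\br}B_{\bk}\,d^2k$, where $\|B_{\bk}\|\le|\lambda|e^{-|\bk|^2/2\Lambda^2}/4\pi^2$. Expand $U(t)$ in powers of $V$. Each term factorizes into an operator on $\mathcal K$ and a one-body amplitude
\[
I=\big\langle G'_{\bx},\,e^{-i\tau_0h}e^{i\bk_1\cdot\br}e^{-i\tau_1h}\cdots e^{i\bk_\nu\cdot\br}e^{-i\tau_\nu h}G_{\bx_i}\big\rangle,\qquad\tau_s\ge0,\quad\sum_s\tau_s=t .
\]
The series has an integrable majorant independent of $N$ and $\xi$. By dominated convergence, it is enough to show that $I\to0$ for fixed $\nu$ and $\bk_s$, uniformly in the times and in $\bx$. Passing to subsequences, we may assume that $t$ and $\bx$ converge as $\xi\to0$.

\emph{Reduction to an exponential sum.} We label the modes by $(\ell,n)$. Define $J(\ell,n)$, the impact parameter $b=|\ell|/J$, and the action $S$ by
\[
S(r;\ell,n)=\int_r^1\sqrt{J^2-\ell^2/s^2}\,ds,\qquad S(b;\ell,n)=\pi n .
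\]
Both $J$ and $S$ are homogeneous of degree one in $(\ell,n)$. Put $\mathcal E=J^2/2$. Let $(\xi\ell,\xi n)$ range over a compact set on which $\ell\ne0$ and $n>0$. Debye's expansion (Ref.~\cite{DLMF}, Sec.~10.19) gives
\begin{equation}\label{Debye}
\frac{j^2}2=\mathcal E(\ell,n-\tfrac14)+\mathcal E_0(b)+O(\xi),\qquad
u(r)=\frac{\sin S(r;\ell,n-\frac14)}{\sqrt\pi\,[(r^2-b^2)(1-b^2)]^{1/4}}+O(\xi),
\end{equation}
with $\mathcal E_0$ continuous. The second formula is locally uniform in $r>b$. Its main term carries asymptotically the whole norm of the mode. The matrix element of $e^{i\bk\cdot\br}$ between $(\ell,n)$ and $(\ell+a,n+d)$ therefore converges uniformly, for fixed $a$ and $d$, to a continuous function of $\ell/n$. By Lemma~\ref{lem:kernel} and Schur's test, we may discard all but finitely many shifts $(a,d)$ with an arbitrarily small error in operator norm.

For $b<|\bx|$, linearizing the phase in Eq.~\eqref{Debye} around $\bx$ gives
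\[
\jb{e,G_{\bx}}=\xi\sum_\pm A_\pm\,e^{-i\ell\theta_{\bx}\mp iS(|\bx|)}+o(\xi),\qquad
|A_\pm|^2=\frac{|\hat G(\bk_\pm)|^2}{4\pi\sqrt{(|\bx|^2-b^2)(1-b^2)}} .
\]
Here $A_\pm$ are continuous in $(\xi\ell,\xi n)$, and $\bk_\pm$ are the two vectors of length $\xi J$ with azimuthal component $\xi\ell/|\bx|$. Their Jacobian is
\[
d^2k_\pm=\frac{\pi\xi^2\,d\ell\,dn}{\sqrt{(|\bx|^2-b^2)(1-b^2)}} .
\]
In $\sum|\jb{e,G_{\bx}}|^2$, the two squares are thus Riemann sums for $\int|\hat G|^2d^2k/4\pi^2=\|G\|^2$. The cross term averages to zero because $0<\partial_nS<\pi$. Hence a compact set of $(\xi\ell,\xi n)$ with $0<b<|\bx|$ carries all but an arbitrarily small part of the norm of $G_{\bx}$.

We apply this to both ends of $I$. Up to an arbitrarily small error, $I$ becomes a finite sum of terms $\xi^2\sum_{\ell,n}A(\xi\ell,\xi n)e^{i\phi(\ell,n)}$. Each $A$ is continuous and compactly supported where $0<b<\min(|\bx|,|\bx_i|)$, and
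\[
\phi=-\sum_s\tau_s\,\mathcal E(\ell+a_s,n+d_s-\tfrac14)\pm S(|\bx|)\pm S(|\bx_i|)+(\text{terms independent of }n).
\]

\emph{Cancellation.} From $\partial_nJ=\pi/\sqrt{1-b^2}$ we find
\begin{equation}\label{curv}
\partial_n^2\mathcal E=\pi^2\Big[1-\frac{b^4}{(1-b^2)^2}\Big].
\end{equation}
Since $\partial_nb=-b\,\partial_nJ/J<0$, we have $\partial_n^3\mathcal E\asymp\xi$ on the support of $A$. By homogeneity, $\partial_n^3\phi=-t\,\partial_n^3\mathcal E+O(\xi^2)$, so $|\partial_n^3\phi|\asymp\xi$ for $t\ge t_0$.

Van der Corput's third-derivative test (Ref.~\cite{Titchmarsh}, Theorem 5.11) bounds a sum of $e^{i\phi}$ over $M$ consecutive values of $n$ by $O(M\xi^{1/6}+M^{1/2}\xi^{-1/6})$. For $M\lesssim1/\xi$ this is $O(\xi^{-5/6})$. We approximate $A$ uniformly by step functions and sum over the $O(1/\xi)$ values of $\ell$. Each step function contributes $O(\xi^{1/6})$, so $I\to0$.
\end{proof}

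Equation~\eqref{curv} explains the difference between the regimes. Waves from the center have $b=0$, where the spectrum is quadratic in $n$, and they rephase together. An off-axis core emits a continuum of impact parameters, for which there is no common rephasing time.

\section{Conclusion}\label{sec:concl}

We have derived revival, pseudo-revival and loss of vortex cores from the many-body Schr\"odinger equation, without truncating the orbital basis or expanding in a small coupling. The revival time $8ma^2/\pi\hbar$ is not shifted by interactions. Their effect on a single core is to mix odd charges with probability $O(1/N)$ and to add a weak background. The pseudo-revival of a cluster comes from the incommensurate phases $e^{4ik\ell^2/\pi}$. The loss of an extended array occurs even at $\lambda=0$, so the absence of revival is not by itself evidence of many-body chaos.

The results are asymptotic, and we have not evaluated the constants at the parameters of Ref.~\cite{Machado}. They concern the cores and do not describe the splitting of the outer cloud. Theorems~\ref{th1}--\ref{th3} start from pure condensates, although Proposition~\ref{prop} allows correlations. Their constants depend on $\Lambda$, so they describe small cores at a fixed range of the final interaction. The Appendix treats the opposite order of limits, in which the range vanishes first, for a central vortex at the mean-field level. Zero-range interactions at large final coupling, or with off-axis vortices, remain open.

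\appendix

\section{Mean-field result for zero-range interactions}

\begin{theorem}\label{th4}
Let $\psi_0=f(r)e^{iQ\theta}\in H^2\cap H_0^1$ be a central vortex, and let $0<\gamma<1/2$. There are constants $c,C>0$, depending only on $\gamma$, $Q$ and the bound on the supremum and variation of $f$, with the following property. For every integer $k\ge1$ with $k|\lambda|\le c$, the bounded solution of $i\partial_t\psi=h\psi+\lambda|\psi|^2\psi$ satisfies
\begin{equation}
|\psi(\br,kT)-e^{i\alpha_k}\psi_0(\br)|\le Ck\,r^\gamma
\end{equation}
for some real $\alpha_k$. In particular, for the exact GP vortex the constants do not depend on the pre-quench coupling $\lambda_i\ge1$.
\end{theorem}

As in Refs.~\cite{ET,EHM}, we first remove a resonant phase. We then count lattice points, following Bourgain~\cite{Bourgain} and, for the disk, Tzvetkov~\cite{Tzvetkov}. Constants in this proof are independent of $k$ and $\lambda$.

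\begin{proof}
\emph{Resonant phase.} Write $u_n$ and $E_n$ for the radial modes and energies with $\ell=Q$. Put $v=e^{i\vartheta}\psi$, where $\dot\vartheta=2\lambda\int_0^1|\psi|^2dr$ and $\vartheta(0)=0$. The coefficients of $v$ obey
\[
i\dot v_n=E_nv_n+\lambda\sum K\,v_{n_1}\bar v_{n_2}v_{n_3},
\]
\[
K=2\pi\int_0^1u_nu_{n_1}u_{n_2}u_{n_3}\,r\,dr-\delta_{nn_1}\int_0^1u_{n_2}u_{n_3}\,dr-\delta_{nn_3}\int_0^1u_{n_1}u_{n_2}\,dr .
\]
The bound $|u_n|+|u_n'|/n\lesssim\min(\sqrt n,r^{-1/2})$ gives $|K|\lesssim\ln(2+n_{\rm med})$, where $n_{\rm med}$ is the median of $n_1,n_2,n_3$.

For $n=n_1$ there is a cancellation. Let $n_+$ and $n_-$ be the larger and smaller of $n_2,n_3$. By Eq.~\eqref{B2}, $2\pi ru_n^2-1=-\cos[2\beta_p(1-r)]+O(1/(1+nr))$. Integrate this against $u_{n_2}u_{n_3}$, for $n>n_+$. After an integration by parts, the cosine gives $O((n_+/n)\ln(2+n_-))$. The error term gives $O((n_+/n)\ln(2+n/n_+))$. Thus
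\begin{equation}\label{Kdiag}
|K|\lesssim\ln(2+n_-)\,\min(1,n_+/n)^{1-\eps}\qquad(n=n_1).
\end{equation}

\emph{Function space.} Put $s=\gamma+1/2<1$ and $W(n,\sigma)=(n^2+|\sigma|)^{1/2}$. We seek $v_n=c_ne^{-iE_nt}+y_n(t)$, where $c_n=O(1/n)$ are the initial coefficients and
\[
y_n(t)=\int e^{-i\sigma t}d\mu_n(\sigma),\qquad\|y\|=\sum_n\int W(n,\sigma)^s\,d|\mu_n|(\sigma)<\infty .
\]
Multiply the Duhamel integral by $\chi(t/kT)$, where $\chi\in C_c^\infty$ equals one on $[0,1]$. A source $e^{-i\sigma t}$ in mode $n$ then produces $\chi\,(e^{-i\sigma t}-e^{-iE_nt})/(\sigma-E_n)$. Its norm is $O(kW(n,\sigma)^s/\jb{\sigma-E_n})$.

In the cubic term, each factor is either \emph{free}, with frequency $\sigma_i=E_{n_i}$ and amplitude $O(1/n_i)$, or a component $(n_i,\sigma_i)$ of $y$. Put $W_i=W(n_i,\sigma_i)$ and $\sigma=\sigma_1-\sigma_2+\sigma_3$. We claim that
\begin{equation}\label{tri}
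\sum_{n,\ {\rm free}\ n_i}\frac{|K|\,W(n,\sigma)^s}{\jb{\sigma-E_n}}\prod_{\rm free}\frac1{n_i}\ \lesssim\prod_{\rm not\ free}W_i^s .
\end{equation}
We will use repeatedly that $\sup_\sigma\sum_n\jb{\sigma-E_n}^{-a}<\infty$ for $a>1/2$. Let $W_*=\max_i W_i$. The sum of $W(n,\sigma)^s/\jb{\sigma-E_n}$ over $n\gg W_*$ is $O(W_*^{s-1})$. For the other $n$ we have $W(n,\sigma)\lesssim W_*$. If no factor is free, the left side of Eq.~\eqref{tri} is therefore $O(W_*^s\ln(2+n_{\rm med}))$, which suffices.

\emph{Nondiagonal terms.} Suppose some factor is free. Call a term diagonal if $n=n_1$ with the first factor free, or $n=n_3$ with the third factor free. Consider the other terms, and let the largest free index lie in $[B,2B)$.

By Eq.~\eqref{B1}, $E_n=\pi^2x^2/32+O(1)$ with the integer $x=2p-1$. For any integer $\tau$, the equation $x^2\pm x'^2=\tau$ has $O(B^\eps)$ positive solutions with $x'\lesssim B$, provided $x\ne x'$ in the case of the minus sign. For $|\tau|\le B^6$ this is the divisor bound. For larger $|\tau|$, $x$ is confined to an interval of length $O(1)$.

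It follows that the sum of $\jb{\sigma-E_n}^{-1}$ over $n$ and the largest free index is $O(B^\eps)$. Indeed, the count handles the terms with $|\sigma-E_n|\le B^4$. The others give $O(1/B)$ for each value of the free index, by the bound above with $a=3/4$.

The free amplitudes, summed over the remaining free indices, contribute $O(B^{-1}\ln^2(2B))$. Also,
\[
W_*^s\ln(2+n_{\rm med})\lesssim B^{s+\eps}\prod_{\rm not\ free}W_i^s .
\]
The block is thus $O(B^{s-1+3\eps})$ times the right side of Eq.~\eqref{tri}. The same holds for its terms with $n\gg W_*$, because $W_*\gtrsim B$. The sum over dyadic $B$ converges.

\emph{Diagonal terms.} By symmetry take $n=n_1$, and put $\Delta=\sigma_3-\sigma_2=\sigma-E_n$. We have $W(n,\sigma)^s\lesssim n^s\jb\Delta^{s/2}$. By Eq.~\eqref{Kdiag}, the sum over $n$ is at most a constant times
\[
\ln(2+n_-)\,n_+^s\,\jb\Delta^{s/2-1}.
\]
This suffices if neither remaining factor is free. If only $n_2$ is free, then $\ln(2+n_-)n_+^s/n_2\lesssim n_3^s$, and $\sum_{n_2}\jb\Delta^{s/2-1}\lesssim1$ because $1-s/2>1/2$. The case of $n_3$ is the same. If both are free, the terms $n_2=n_3$ give $\sum n_+^{s-2+\eps}$. The other terms have $|\Delta|\gtrsim n_+(n_+-n_-)$ and give $\sum n_+^{2s-3+\eps}$. Both series converge since $s<1$. This proves Eq.~\eqref{tri}.

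\emph{Conclusion.} By Eq.~\eqref{tri}, the Duhamel map sends $y$ to an element of norm $O(k|\lambda|(1+\|y\|)^3)$, with the corresponding bound for differences. For $k|\lambda|\le c$ it is a contraction of the unit ball. Since $s>1/2$ and $\psi_0\in H^2\cap H^1_0$, the series for $v$ converges uniformly. Undoing the phase gives a bounded GP solution on $[0,kT]$, which is unique by Gr\"onwall's inequality in $L^2$.

By Eq.~\eqref{B4}, $|u_n(r)|\lesssim n^sr^\gamma$, so $y$ contributes $O(r^\gamma)$ pointwise. By Eqs.~\eqref{phase} and~\eqref{B1}, $e^{-iE_nkT}$ equals a constant phase up to $O(k/n)$. The free part therefore differs from a phase times $\psi_0$ by $O\big(k\sum_nn^{-3/2}\min(1,nr)\big)=O(kr^{1/2})$.
\end{proof}

\end{document}
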